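\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\perm}{\mathrm{perm}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\scS}{\mathrm{scS}}
\newcommand{\Sn}{\mathcal{S}_{[n]}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rpos}{\mathbb{R}_{>0}^{n}}

\begin{document}

\title{An Elementary Proof of the Degree-$M$ Bethe and Sinkhorn Bounds on the Permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Kashyap, and Vontobel bounded the permanent of a non-negative matrix from both sides in terms of its degree-$M$ Bethe permanent and its degree-$M$ scaled Sinkhorn permanent. Their proof invokes the inequalities of Schrijver, of van der Waerden, and of Anari and Rezaei, as well as the convexity of the Bethe free energy, and they asked for a more basic argument. We give a self-contained proof of all four bounds, coefficient by coefficient and with the same constants. Both lower bounds come from one observation: a certain ratio of matching polynomials is built from sums and parallel sums, and is therefore superadditive. This takes the place of the theory of stable polynomials. For the Bethe upper bound, a symmetry lets us apply a known entropy estimate directly to the coefficients, so that the Bethe free energy and its convexity are not needed.
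\end{abstract}

\begin{IEEEkeywords}
Bethe permanent, Sinkhorn permanent, matching polynomial, parallel sum, entropy.
\end{IEEEkeywords}

\section{Introduction}

Let $n$ and $M$ be positive integers. We write $[n]\triangleq\{1,\ldots,n\}$, and $\Sn$ for the set of permutations of $[n]$. This paper compares the following three quantities.

\begin{definition}
Let $\theta$ be a non-negative $n\times n$ matrix. Its permanent is
\[
 \perm(\theta)\triangleq\sum_{\sigma\in\Sn}\prod_{i\in[n]}\theta(i,\sigma(i)).
\]
Let $\theta^{\uparrow P}$ be the block matrix with blocks $\theta(i,j)P^{(i,j)}$, where the $P^{(i,j)}$ are independent, uniformly random $M\times M$ permutation matrices. Let $U$ be the $M\times M$ matrix with constant entry $1/M$. The degree-$M$ Bethe permanent \cite{Von} and the degree-$M$ scaled Sinkhorn permanent \cite{HKV} are
\[
 \perm_{\B,M}(\theta)\triangleq\bigl(\E\,\perm(\theta^{\uparrow P})\bigr)^{1/M},
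 \qquad
 \perm_{\scS,M}(\theta)\triangleq\bigl(\perm(\theta\otimes U)\bigr)^{1/M}.
\]
\end{definition}

For $M=1$, both equal $\perm(\theta)$. As $M\to\infty$, they yield the Bethe permanent and the scaled Sinkhorn permanent, two efficiently computable approximations of $\perm(\theta)$. Vontobel \cite{Von} conjectured that $\perm_{\B,M}(\theta)\le\perm(\theta)$ for every $M$. Huang, Kashyap, and Vontobel \cite{HKV} proved this, along with an upper bound and two Sinkhorn analogues. Their induction on $M$ draws on four earlier theorems.

The first is an inequality of Schrijver \cite{Sch}, from which Gurvits \cite{Gur11} deduced that the Bethe permanent never exceeds the permanent. Later approaches to this bound use real stable polynomials \cite{AO,SV} or sequences of graph covers \cite{Csi}.

The second is van der Waerden's inequality. Egorychev \cite{Ego} and Falikman \cite{Fal} derived it from inequalities of Alexandrov--Fenchel type. The shortest proof known to us is that of Gurvits \cite{Gur08} (see also \cite{LS}), which tracks the complex zeros of a polynomial under differentiation.

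The third is the theorem of Anari and Rezaei \cite{AR} that the permanent is at most $2^{n/2}$ times the Bethe permanent. It rests on an inequality for probability vectors that was first verified with computer assistance and now has a short proof by Anari \cite{Ana}. Dong and Jain \cite{DJ} have refined the theorem for graphs of large girth.

The fourth is the convexity of the Bethe free energy \cite{Von}. In \cite{HKV} it is combined with the Karush--Kuhn--Tucker (KKT) conditions to evaluate the Bethe permanent of an auxiliary matrix.

Finding more basic proofs is the first open problem listed in \cite{HKV}. The proof below assumes none of these four theorems. Its tools are counting, one-variable calculus, and the inequalities of Cauchy--Schwarz and Jensen, including the weighted arithmetic--geometric mean (AM--GM) inequality.

\section{Main Contributions}

We first state the results to be proven, which are \cite[Lemma~2, Theorems~3 and~4]{HKV}. Let $\Gamma_n$ be the set of doubly stochastic $n\times n$ matrices, and let $\Gamma_{M,n}$ consist of those $\gamma\in\Gamma_n$ for which $M\gamma$ has integer entries. Let $P_\sigma$ be the matrix with ones at the positions $(i,\sigma(i))$ and zeros elsewhere. A \emph{decomposition} of $\gamma\in\Gamma_{M,n}$ is a tuple $(\sigma_1,\ldots,\sigma_M)\in\Sn^M$ with $\sum_m P_{\sigma_m}=M\gamma$. Let $C_M(\gamma)$ be the number of decompositions, and set
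\[
 C_{\B,M}(\gamma)\triangleq(M!)^{2n-n^2}\prod_{i,j}\frac{(M-M\gamma(i,j))!}{(M\gamma(i,j))!},
 \qquad
 C_{\scS,M}(\gamma)\triangleq\frac{M^{-nM}(M!)^{2n}}{\prod_{i,j}(M\gamma(i,j))!}.
\]

\begin{lemma}\label{lem:expand}
With $\theta^{M\gamma}\triangleq\prod_{i,j}\theta(i,j)^{M\gamma(i,j)}$ and $*\in\{\B,\scS\}$, we have
\[
 \perm(\theta)^M=\sum_{\gamma\in\Gamma_{M,n}}C_M(\gamma)\,\theta^{M\gamma},
 \qquad
 \perm_{*,M}(\theta)^M=\sum_{\gamma\in\Gamma_{M,n}}C_{*,M}(\gamma)\,\theta^{M\gamma}.
\]
\end{lemma}

\begin{theorem}\label{thm:coef}
Every $\gamma\in\Gamma_{M,n}$ satisfies
\begin{align}
 1&\le\frac{C_M(\gamma)}{C_{\B,M}(\gamma)}\le\bigl(2^{n/2}\bigr)^{M-1},\label{eq:coefB}\\
 \Bigl(\frac{M^M}{M!}\Bigr)^{n}\Bigl(\frac{n!}{n^n}\Bigr)^{M-1}
 &\le\frac{C_M(\gamma)}{C_{\scS,M}(\gamma)}\le\Bigl(\frac{M^M}{M!}\Bigr)^{n}.\label{eq:coefS}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:main}
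Every non-negative $n\times n$ matrix $\theta$ with $\perm(\theta)>0$ satisfies
\begin{align}
 1&\le\frac{\perm(\theta)}{\perm_{\B,M}(\theta)}\le\bigl(2^{n/2}\bigr)^{\frac{M-1}{M}},\label{eq:mainB}\\
 \frac{M^n}{(M!)^{n/M}}\Bigl(\frac{n!}{n^n}\Bigr)^{\frac{M-1}{M}}
 &\le\frac{\perm(\theta)}{\perm_{\scS,M}(\theta)}\le\frac{M^n}{(M!)^{n/M}}.\label{eq:mainS}
\end{align}
\end{theorem}

Our contribution is the proof. It simplifies the known route in two places and follows earlier work elsewhere.
\begin{itemize}
\item The main simplification is a single short argument for both lower bounds. Its plan, which removes one row at a time, is that of Gurvits \cite{Gur08}. Where the proofs in \cite{Gur08,LS,AO,SV} use stability, we use only the superadditivity in Lemma~\ref{lem:super}, which follows from one column expansion and one row expansion.

\item The ingredients of Lemma~\ref{lem:super} are classical. The recursion for ratios of matching polynomials goes back to Heilmann and Lieb \cite{HL} and Godsil \cite{God}, and the concavity of resistance to Shannon and Hagelbarger \cite{SH}. Marcus and Lopes \cite{ML} treated elementary symmetric polynomials by a similar induction, and the conclusion of the lemma can also be obtained from the theory of hyperbolic polynomials (cf.\ \cite{BGLS}). We are not aware of an earlier derivation of Schrijver's or van der Waerden's inequality along this elementary path.

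\item The second simplification concerns the Bethe upper bound. The first permutation of a uniformly random decomposition of $\gamma$ has mean exactly $\gamma$. This gives the identity \eqref{eq:chain}, which makes the Bethe permanent, the convexity theorem, and the KKT conditions unnecessary.

\item The entropy estimate that we insert into \eqref{eq:chain} is due to Anari and Rezaei \cite{AR}, who built on the random-order method of Radhakrishnan \cite{Rad}. Its scalar step is proven as in Anari \cite[Section~5]{Ana}. We give both arguments in full and claim no novelty for them. The induction on $M$ by removing one permutation is taken from \cite{HKV}.
\end{itemize}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:rec} derives the recursion in $M$. Sections~\ref{sec:lower} and~\ref{sec:entropy} supply the two estimates that Section~\ref{sec:bound} uses to prove Theorems~\ref{thm:coef} and~\ref{thm:main}. Section~\ref{sec:end} concludes. The appendices contain the proof of Lemma~\ref{lem:expand} and the scalar step just mentioned.

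\section{Basic Definitions and Notations}\label{sec:notation}

Indices run over $[n]$ unless stated otherwise, and $[0]\triangleq\emptyset$. We abbreviate $J\setminus\{j\}$ to $J-j$. Logarithms are natural. A term $0\cdot\log(\cdot)$ is read as $0$, and a factor with exponent $0$ as $1$. The Shannon entropy of a distribution $\mu$ is $H(\mu)$. For $\gamma\in\Gamma_n$, let $\Sn(\gamma)$ be the set of $\sigma\in\Sn$ with $\gamma(i,\sigma(i))>0$ for all $i$, and define the Bethe entropy
\[
 H_\B(\gamma)\triangleq-\sum_{i,j}\gamma(i,j)\log\gamma(i,j)+\sum_{i,j}(1-\gamma(i,j))\log(1-\gamma(i,j)).
\]
We use AM--GM in the form $\sum_j x_j\ge\prod_j(x_j/p_j)^{p_j}$, where $x$ is a positive vector and $p$ is a positive probability vector. Finally, for $m\ge2$ let $\chi(m)\triangleq(m/(m-1))^{m-1}$. This is the ratio of consecutive terms of the sequence $m^m/m!$, so
\begin{equation}\label{eq:chi}
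 \prod_{m=2}^{N}\chi(m)=\frac{N^N}{N!},\qquad N\ge1.
\end{equation}

\section{Recursions for the Coefficients}\label{sec:rec}

In this section, $M\ge2$ and $\gamma\in\Gamma_{M,n}$ are fixed.

\begin{definition}
For $\sigma\in\Sn(\gamma)$, let $\gamma_\sigma\triangleq(M\gamma-P_\sigma)/(M-1)\in\Gamma_{M-1,n}$. Let $A_\B$ and $A_\scS$ be the matrices that vanish where $\gamma$ does and are otherwise given by
\[
 A_\B(i,j)\triangleq\frac{\gamma(i,j)}{\prod_{l\ne j}(1-\gamma(i,l))},
 \qquad
 A_\scS(i,j)\triangleq\chi(M)\,\gamma(i,j).
\]
\end{definition}

Because $\sum_{j\ne l}\gamma(i,j)=1-\gamma(i,l)$, we have
\begin{equation}\label{eq:mean}
 \sum_{i,j}\gamma(i,j)\log A_\B(i,j)=-H_\B(\gamma).
\end{equation}
The next lemma is a term-by-term form of the recursions in \cite{HKV}.

\begin{lemma}\label{lem:rec}
For $*\in\{\B,\scS\}$, let $\rho_{*,M}\triangleq C_M/C_{*,M}$. Then $\rho_{*,1}=1$, and
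\begin{align}
 \frac{C_{M-1}(\gamma_\sigma)}{C_{*,M}(\gamma)}
 &=\rho_{*,M-1}(\gamma_\sigma)\prod_i A_*(i,\sigma(i)),\qquad\sigma\in\Sn(\gamma),\label{eq:term}\\
 \rho_{*,M}(\gamma)
 &=\sum_{\sigma\in\Sn(\gamma)}\rho_{*,M-1}(\gamma_\sigma)\prod_i A_*(i,\sigma(i)).\label{eq:rec}
\end{align}
\end{lemma}

\begin{proof}
In degree one, all three coefficients equal $1$. For \eqref{eq:term}, cancel factorials to get
\begin{align*}
 \frac{C_{\B,M-1}(\gamma_\sigma)}{C_{\B,M}(\gamma)}
 &=M^{n^2-2n}\prod_i\frac{M\gamma(i,\sigma(i))}{\prod_{l\ne\sigma(i)}(M-M\gamma(i,l))}
 =\prod_i A_\B(i,\sigma(i)),\\
 \frac{C_{\scS,M-1}(\gamma_\sigma)}{C_{\scS,M}(\gamma)}
 &=\frac{M^{nM-2n}}{(M-1)^{n(M-1)}}\prod_i M\gamma(i,\sigma(i))
 =\prod_i A_\scS(i,\sigma(i)).
\end{align*}
Exactly $C_{M-1}(\gamma_\sigma)$ decompositions of $\gamma$ begin with $\sigma$. Summing \eqref{eq:term} over $\sigma$ therefore gives \eqref{eq:rec}.
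\end{proof}

\section{Lower Bounds from Superadditivity}\label{sec:lower}

In this section, we obtain the Schrijver--Gurvits and van der Waerden inequalities together. A function $R$ on $\Rpos$ is \emph{superadditive} if $R(y+t)\ge R(y)+R(t)$ for all $y,t\in\Rpos$. Non-negative linear combinations and pointwise minima of superadditive functions are superadditive.

\begin{definition}
Fix an $n\times n$ matrix $A$ with positive entries. For $I,J\subseteq[n]$ with $|I|\le|J|$ and for $y\in\Rpos$, let
\[
 Z_{I,J}(y)\triangleq\sum_{\substack{\phi:I\to J\\ \text{injective}}}\ \prod_{i\in I}A(i,\phi(i))\prod_{j\in J\setminus\phi(I)}y_j .
\]
If $|I|<|J|$ and $j\in J$, let $R_{I,J,j}\triangleq Z_{I,J}/Z_{I,J-j}$.
\end{definition}

Thus $Z_{I,J}$ sums over the matchings of the rows $I$ into the columns $J$, with weight $y_j$ for each unused column $j$. It is positive and homogeneous of degree $|J|-|I|$, and $\partial Z_{I,J}/\partial y_j=Z_{I,J-j}$ when $|I|<|J|$. Hence $R_{I,J,j}$ is homogeneous of degree one and is the reciprocal of $\partial\log Z_{I,J}/\partial y_j$.

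\begin{example}
For the all-one matrix, $I=\{1\}$, and $J=[3]$,
\[
 R_{I,J,1}(y)=\frac{y_1y_2+y_1y_3+y_2y_3}{y_2+y_3}=y_1+\Bigl(\frac1{y_2}+\frac1{y_3}\Bigr)^{-1}.
\]
This is the resistance of $y_1$ in series with the parallel connection of $y_2$ and $y_3$. The next proof shows that every $R_{I,J,j}$ has such a series--parallel form.
\end{example}

\begin{lemma}\label{lem:super}
Every function $R_{I,J,j}$ is superadditive.
\end{lemma}

\begin{proof}
We use induction on $|I|$, starting from $R_{\emptyset,J,j}(y)=y_j$. Expanding along column $j$ and along a row $i\in I$, respectively, gives
\[
 Z_{I,J}=y_jZ_{I,J-j}+\sum_{i\in I}A(i,j)Z_{I-i,J-j},
 \qquad
 Z_{I,J-j}=\sum_{l\in J-j}A(i,l)Z_{I-i,J-j-l}.
\]
Divide the first identity by $Z_{I,J-j}$ and use the second in the $i$-th summand:
\begin{equation}\label{eq:sp}
 R_{I,J,j}=y_j+\sum_{i\in I}A(i,j)\Biggl(\sum_{l\in J-j}\frac{A(i,l)}{R_{I-i,J-j,l}}\Biggr)^{-1}.
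\end{equation}
For positive numbers $r_l$, the Cauchy--Schwarz inequality gives
\[
 \Bigl(\sum_l 1/r_l\Bigr)^{-1}=\min_{u:\ \sum_l u_l=1}\ \sum_l u_l^2\,r_l,
\]
with the minimum attained at $u_l\propto1/r_l$. So each inverted sum in \eqref{eq:sp} is a minimum of non-negative linear combinations of the functions $R_{I-i,J-j,l}$. These are superadditive by induction, and hence so is $R_{I,J,j}$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $d\triangleq n-|I|\ge1$, $Z\triangleq Z_{I,[n]}$, and $R_j\triangleq R_{I,[n],j}$. Given $y,s\in\Rpos$, put $t_j\triangleq s_jR_j(y)$. Then
\[
 \frac{Z(y+t)}{Z(y)}\le\min\Biggl\{\prod_j(1+s_j),\ \Bigl(1+\frac1d\sum_js_j\Bigr)^{d}\Biggr\}.
\]
\end{lemma}

\begin{proof}
The number $m_j\triangleq t_j/R_j(t)$ is the fraction of $Z(t)$ contributed by the matchings that leave column $j$ unused. Each matching leaves $d$ columns unused, so $0<m_j\le1$ and $\sum_jm_j=d$. By Lemma~\ref{lem:super} and homogeneity,
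\[
 R_j(y+\lambda t)\ge R_j(y)+\lambda R_j(t)=t_j\Bigl(\frac1{s_j}+\frac{\lambda}{m_j}\Bigr),\qquad\lambda\ge0.
\]
Consequently,
\[
 \log\frac{Z(y+t)}{Z(y)}=\sum_j\int_0^1\frac{t_j\,\mathrm{d}\lambda}{R_j(y+\lambda t)}
 \le\sum_jm_j\log\Bigl(1+\frac{s_j}{m_j}\Bigr).
\]
Now use the concavity of the logarithm in two ways. With weights $m_j$ and $1-m_j$, it bounds the $j$-th summand by $\log(1+s_j)$. With weights $m_1/d,\ldots,m_n/d$, it bounds the whole sum by $d\log(1+\sum_js_j/d)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Every non-negative $n\times n$ matrix $A$ and every $\gamma\in\Gamma_n$ satisfy
\[
 \perm(A)\ge\max\Biggl\{\prod_{i,j}(1-\gamma(i,j))^{1-\gamma(i,j)},\ \frac{n!}{n^n}\Biggr\}\cdot
 \prod_{i,j}\Bigl(\frac{A(i,j)}{\gamma(i,j)}\Bigr)^{\gamma(i,j)}.
\]
\end{proposition}

\begin{proof}
For $n=1$ there is equality, so let $n\ge2$. Both sides are continuous in $A$ for fixed $\gamma$, and continuous in $\gamma$ for fixed positive $A$. We may therefore assume that $A$ and $\gamma$ have positive entries, so that also $\gamma(i,j)<1$. Write $Z_k\triangleq Z_{[k],[n]}$.

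Consider $k\in[n-1]$ and $y\in\Rpos$, and let $p_j\triangleq\gamma(k,j)$ and $d\triangleq n-k+1\ge2$. For $s\in\Rpos$, define $t$ as in Lemma~\ref{lem:growth} with $I=[k-1]$. Then
\[
 Z_k(y)\overset{(a)}{=}Z_{k-1}(y)\sum_j\frac{A(k,j)\,s_j}{t_j}
 \overset{(b)}{\ge}Z_{k-1}(y)\prod_j\Bigl(\frac{s_j}{p_j}\Bigr)^{p_j}\prod_j\Bigl(\frac{A(k,j)}{t_j}\Bigr)^{p_j},
\]
where step~$(a)$ is the expansion along row $k$ and step~$(b)$ is AM--GM. We make one of two choices for $s$.
\begin{itemize}
\item If $s_j=p_j/(1-p_j)$, the first bound in Lemma~\ref{lem:growth} gives $Z_{k-1}(y)\ge Z_{k-1}(y+t)\prod_j(1-p_j)$. In this case, put $\kappa_k\triangleq\prod_j(1-p_j)^{1-p_j}$.
\item If $s_j=p_j/(1-1/d)$, the second bound gives $Z_{k-1}(y)\ge Z_{k-1}(y+t)(1-1/d)^d$. In this case, put $\kappa_k\triangleq(1-1/d)^{d-1}=1/\chi(d)$.
\end{itemize}
Either way, we have found $t\in\Rpos$ such that
\begin{equation}\label{eq:step}
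 Z_k(y)\ge\kappa_k\,Z_{k-1}(y+t)\prod_j\Bigl(\frac{A(k,j)}{t_j}\Bigr)^{\gamma(k,j)}.
\end{equation}

Let $t^{(n)}$ be the last row of $A$, so that $\perm(A)=Z_{n-1}(t^{(n)})$. For $k=n-1,\ldots,1$ in turn, apply \eqref{eq:step} with $y=t^{(k+1)}+\cdots+t^{(n)}$, and call the resulting vector $t^{(k)}$. Since $Z_0(y)=\prod_jy_j$, we arrive at
\[
 \perm(A)\ge\prod_{k<n}\kappa_k\cdot\prod_j\Bigl(\sum_kt^{(k)}_j\Bigr)\cdot
 \prod_{k,j}\Biggl(\frac{A(k,j)}{t^{(k)}_j}\Biggr)^{\gamma(k,j)}
 \ge\prod_{k<n}\kappa_k\cdot\prod_{k,j}\Bigl(\frac{A(k,j)}{\gamma(k,j)}\Bigr)^{\gamma(k,j)},
\]
where the last step is AM--GM with the columns of $\gamma$ as weights. If the first choice is made throughout, then $\prod_{k<n}\kappa_k\ge\prod_{i,j}(1-\gamma(i,j))^{1-\gamma(i,j)}$, because the factors with $i=n$ are at most $1$. If the second choice is made throughout, then $\prod_{k<n}\kappa_k=n!/n^n$ by \eqref{eq:chi}.
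\end{proof}

\section{Bounding the Entropy of a Random Permutation}\label{sec:entropy}

The two statements in this section are due to Anari and Rezaei \cite{AR}.

\begin{lemma}\label{lem:row}
Let $q$ be a probability vector, and put $L_j\triangleq\sum_{l\le j}q_l$ and $T_j\triangleq\sum_{l\ge j}q_l$. Then
\[
 \sum_jq_j\log(L_jT_j)\le\log2+2\sum_j(1-q_j)\log(1-q_j).
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:row}.
\end{proof}

\begin{proposition}\label{prop:entropy}
If a random permutation $\sigma\in\Sn$ has distribution $\mu$ and $\E P_\sigma=\gamma$, then
\[
 H(\mu)\le H_\B(\gamma)+\frac n2\log2.
\]
\end{proposition}

\begin{proof}
Fix a linear order $\prec$ on the rows. In this order, let each row $i$ pick an unused column $j$ with probability proportional to $\gamma(i,j)$, and abort if all these weights vanish. The procedure outputs a given $\sigma$ in the support of $\mu$ with probability
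\[
 \nu(\sigma)=\prod_i\frac{\gamma(i,\sigma(i))}{\sum_{k\succeq i}\gamma(i,\sigma(k))}>0 .
\]
These probabilities sum to at most $1$, so Jensen's inequality gives $\E\log(\nu(\sigma)/\mu(\sigma))\le0$. Equivalently,
\[
 H(\mu)\le-\sum_{i,j}\gamma(i,j)\log\gamma(i,j)+\sum_i\E\log\sum_{k\succeq i}\gamma(i,\sigma(k)).
\]
Now average over all orders $\prec$. A fixed $\sigma$ carries a uniformly random order of the rows to a uniformly random order of the columns. Since $\sigma(i)=j$ with probability $\gamma(i,j)$, the $i$-th term of the last sum becomes the average of
\[
 \sum_j\gamma(i,j)\log\sum_{l\succeq j}\gamma(i,l)
\]
over all orders of the columns. Pair each order with its reverse. Lemma~\ref{lem:row} then bounds this average by $\frac12\log2+\sum_j(1-\gamma(i,j))\log(1-\gamma(i,j))$. Summing over $i$ completes the proof.
\end{proof}

\section{Bounding the Permanent of $\theta$}\label{sec:bound}

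We prove Theorem~\ref{thm:coef} by induction on $M$. For $M=1$, all four inequalities are equalities. Let $M\ge2$ and $\gamma\in\Gamma_{M,n}$, and use the notation of Section~\ref{sec:rec}.

\subsection{Bounding the ratio $C_M/C_{\B,M}$}

For the lower bound in \eqref{eq:coefB}, observe that
\[
 \rho_{\B,M}(\gamma)\overset{(a)}{\ge}\perm(A_\B)
 \overset{(b)}{\ge}\exp\Bigl(H_\B(\gamma)+\sum_{i,j}\gamma(i,j)\log A_\B(i,j)\Bigr)
 \overset{(c)}{=}1,
\]
where step~$(a)$ uses \eqref{eq:rec} and the induction hypothesis, step~$(b)$ is Proposition~\ref{prop:lower}, and step~$(c)$ is \eqref{eq:mean}. In particular, $\gamma$ has a decomposition.

For the upper bound, choose a decomposition $(\sigma_1,\ldots,\sigma_M)$ of $\gamma$ uniformly at random. Reordering a decomposition gives another one, so every $\sigma_m$ has the same distribution
\[
 \mu(\sigma)=\frac{C_{M-1}(\gamma_\sigma)}{C_M(\gamma)},\qquad\sigma\in\Sn(\gamma).
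\]
Because $\sum_mP_{\sigma_m}=M\gamma$, it follows that $\E P_\sigma=\gamma$ for $\sigma\sim\mu$. The left-hand side of \eqref{eq:term} for $*=\B$ equals $\mu(\sigma)\rho_{\B,M}(\gamma)$. Taking logarithms there, averaging over $\sigma\sim\mu$, and using \eqref{eq:mean}, we obtain
\begin{equation}\label{eq:chain}
 \log\rho_{\B,M}(\gamma)=\E\log\rho_{\B,M-1}(\gamma_\sigma)+H(\mu)-H_\B(\gamma).
\end{equation}
The expectation is at most $(M-2)\frac n2\log2$ by induction, and $H(\mu)-H_\B(\gamma)\le\frac n2\log2$ by Proposition~\ref{prop:entropy}. This proves \eqref{eq:coefB}.

\subsection{Bounding the ratio $C_M/C_{\scS,M}$}

Proposition~\ref{prop:lower} with $A=\gamma$ gives $\perm(\gamma)\ge n!/n^n$. Also, $\perm(\gamma)\le\prod_i\sum_j\gamma(i,j)=1$. Hence
\[
 \chi(M)^n\,\frac{n!}{n^n}\le\perm(A_\scS)\le\chi(M)^n.
\]
By \eqref{eq:rec}, $\rho_{\scS,M}(\gamma)$ is $\perm(A_\scS)$ times a weighted average of values of $\rho_{\scS,M-1}$. By \eqref{eq:chi}, the two bounds just displayed are exactly the factors by which the two bounds in \eqref{eq:coefS} change from degree $M-1$ to degree $M$. This proves \eqref{eq:coefS} and completes the proof of Theorem~\ref{thm:coef}.\hfill$\blacksquare$

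\subsection{Proof of Theorem~\ref{thm:main}}

Multiply \eqref{eq:coefB} by $C_{\B,M}(\gamma)\theta^{M\gamma}\ge0$ and \eqref{eq:coefS} by $C_{\scS,M}(\gamma)\theta^{M\gamma}\ge0$. Sum over $\gamma\in\Gamma_{M,n}$, apply Lemma~\ref{lem:expand}, and take $M$-th roots. Since $\perm(\theta)>0$, the resulting upper bounds show that both degree-$M$ permanents are positive. Dividing by them gives \eqref{eq:mainB} and \eqref{eq:mainS}.\hfill$\blacksquare$

\section{Conclusion and Open Problems}\label{sec:end}

Both lower bounds of \cite{HKV} follow from the series--parallel identity \eqref{eq:sp}. The Bethe upper bound follows from the entropy estimate of Anari and Rezaei through the identity \eqref{eq:chain}. Two questions raised in earlier work are not addressed by this proof.
\begin{itemize}
\item Vontobel \cite{Von} also conjectured that $\perm(\theta^{\uparrow P})\le\perm(\theta)^M$ for each individual choice of the matrices $P^{(i,j)}$. Our argument, like that of \cite{HKV}, treats only the average.
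\item The upper bound in \eqref{eq:mainB} is not attained for finite $M\ge2$ \cite{HKV}. Since \eqref{eq:chain} is exact, it may help in determining the best constant.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:expand}}

The first identity is obtained by multiplying out $\perm(\theta)^M$ and grouping the tuples $(\sigma_1,\ldots,\sigma_M)$ by $\sum_mP_{\sigma_m}$.

For the second, consider a permutation of $[n]\times[M]$, and let $K(i,j)$ count the elements of $\{i\}\times[M]$ that it sends into $\{j\}\times[M]$. Then $K=M\gamma$ for some $\gamma\in\Gamma_{M,n}$. To specify a permutation with a given $K$, split each row block and each column block into parts of the prescribed sizes, and match corresponding parts. The number of ways is
\[
 \prod_i\frac{M!}{\prod_jK(i,j)!}\cdot\prod_j\frac{M!}{\prod_iK(i,j)!}\cdot\prod_{i,j}K(i,j)!
 =\frac{(M!)^{2n}}{\prod_{i,j}K(i,j)!}.
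\]
Each such permutation contributes $M^{-nM}\theta^{M\gamma}$ to $\perm(\theta\otimes U)$, which gives the coefficient $C_{\scS,M}(\gamma)$. It contributes $\theta^{M\gamma}$ to $\perm(\theta^{\uparrow P})$ if every $P^{(i,j)}$ has ones in $K(i,j)$ prescribed positions, and zero otherwise. These positions lie in distinct rows and columns, so the event has probability $\prod_{i,j}\bigl((M-K(i,j))!/M!\bigr)$. This gives the coefficient $C_{\B,M}(\gamma)$.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:row}}\label{app:row}

The argument is that of \cite[Section~5]{Ana}, written for a fixed order. Since $\sum_jq_j=1$,
\[
 \sum_jq_jL_jT_j=\sum_{k\le j\le l}q_kq_jq_l=\frac16+\frac12\sum_jq_j^2+\frac13\sum_jq_j^3 .
\]
In view of the tangent bound $\log x\le2x-1-\log2$, it therefore suffices to show that
\[
 \sum_jg(q_j)\le\frac23+2\log2=2g(1/2),
 \qquad\text{where}\quad g(x)\triangleq x^2+\frac23x^3-2(1-x)\log(1-x).
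\]
We have $g(0)=0$ and $g''(x)=2x(1-2x)/(1-x)$. So $g$ is convex on $[0,1/2]$, and $g(x)\le(x/c)\,g(c)$ whenever $0<c\le1/2$ and $0\le x\le c$.

If every $q_j$ is at most $1/2$, the claim follows by taking $c=1/2$ and summing. Otherwise, one entry equals $1-c$ with $0\le c<1/2$. The others sum to $c$, so $\sum_jg(q_j)\le g(1-c)+g(c)$. As a function of $c\in[0,1]$, the right-hand side is continuous, symmetric about $1/2$, and has second derivative $8-2/(c(1-c))\le0$. Hence it is at most $2g(1/2)$.\hfill$\blacksquare$

\end{document}
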